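\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Critical points of the multipliers]{A short proof of the
Firsova--Gorbovickis theorem on critical points of the multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

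\begin{abstract}
Let $\X$ be the set on which the critical points of the multipliers of
$z^2+c$ accumulate as the period grows. A theorem of Firsova and Gorbovickis
states that $\X$ is bounded and path connected, and that it contains the
Mandelbrot set together with an open subset of its complement. We give a short
proof, based on one estimate: off $\X$, the logarithmic derivatives of the
critical orbit with respect to $c$ grow exponentially. The same estimate shows
that $\X$ is locally connected. Local connectivity of the Mandelbrot set is
not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be the Mandelbrot set of the family
$$
f_c(z)=z^2+c,\qquad c\in\bbC.
$$
The multiplier $\rho_\Orb$ of a periodic orbit $\Orb$ is a locally analytic
function of $c$ wherever it differs from $1$. Write $|\Orb|$ for the exact
period, and let $X_n$ be the set of parameters at which $\rho_\Orb'$ vanishes
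for some orbit with $|\Orb|=n$. We are concerned with the closed set
$$
\X:=\bigcap_{k\ge1}\overline{\bigcup_{n\ge k}X_n}.
$$

Multipliers uniformize the hyperbolic components of $\M$ \cite{DH}, and their
critical values limit how far the inverse maps extend; see \cite{Levin} for
applications of such extensions. Belova and Gorbovickis \cite{BG} computed
$X_n$ for small $n$ and showed that $0\in\X$. Firsova and Gorbovickis proved
in \cite{FG1} that the sets $X_n$ equidistribute on $\partial\M$. In the
preprint version of \cite{FG2} they stated the following theorem, which we
reprove here.

\begin{thmx}\label{thmA}
The set $\X$ is bounded and path connected, $\M\subset\X$, and
$\X\setminus\M$ has nonempty interior.
\end{thmx}

We also recover the second theorem of \cite{FG2}. For an orbit with multiplier
different from $0$ and $1$, put
\begin{equation}\label{nu_eq}
\nu_\Orb:=\frac{\rho_\Orb'}{|\Orb|\,\rho_\Orb}
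=\frac1{|\Orb|}\sum_{z\in\Orb}\frac{z'}{z},
\end{equation}
where the primes denote derivatives in $c$. Let $\Omega_c$ be the set of
repelling orbits of $f_c$, and let $\Y_c$ be the closure of
$\{\nu_\Orb(c)\mid\Orb\in\Omega_c\}$.

\begin{thmx}\label{thmB}\leavevmode
\begin{enumerate}[(i)]
\item If $c\ne-2$, then $\Y_c$ is convex. The set $\Y_{-2}$ is obtained by
adding the point $-1/6$ to a convex set.
\item If $c\notin\M$, then $\Y_c$ is bounded, and $c\in\X$ exactly when
$0\in\Y_c$.
\end{enumerate}
\end{thmx}

Several ideas are taken from \cite{FG2}: averaging orbits by composing inverse
branches (a form of classical shadowing, cf.\ \cite{Sigmund}), the normal
family argument for Theorem~\ref{thmB}, the use of Vieta's formula against a
half-plane condition, and the use of the period two orbit for connectedness.
All the statements needed are proved below.

The main change is that we average with two loops instead of one. This gives
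exponentially many orbits with nearly the same $\nu_\Orb$, and hence
exponential growth in Vieta's formula (Lemma~\ref{growth}). The inclusion
$\M\subset\X$ follows in a few lines. Boundedness and the interior of
$\X\setminus\M$ each come from a short computation, and connectedness comes
from the open mapping theorem. Thus we need none of the results of \cite{FG1},
no roots of multipliers on a double cover, no formulas for period three, and
no Diophantine control of periods.

With ``connected'' in place of ``path connected'', the proof ends in
Section~\ref{conn_sec}. The stronger property needs a comment. The argument
for it in the preprint of \cite{FG2} assumes that $\M$ lies in one path
component, and then concludes that this component, being dense, is the whole
set. The assumption would follow from local connectivity of $\M$, proofs of
which have only just been announced (see \cite{MLC}), but the conclusion is
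not valid for general compact sets. The abstract of the journal version
asserts connectedness only. In Section~\ref{lc_sec} we obtain path
connectedness by showing that \emph{$\X$ is locally connected}, which appears
to be new.

We use the following classical facts \cite{CG,Douady,DH}. The map $f_c$ has at
most one non-repelling orbit, and has none if $c\notin\M$. Its periodic points
satisfy $|z|\le\max(2,|c|)$. The iterated preimages of a point of the Julia
set $J_c$ are dense in $J_c$. The set $\M$ is compact and connected, has
connected complement, is the closure of its interior, and meets $\bbR$ in
$[-2,1/4]$. The polynomials
$$
F_n(c):=f_c^{n}(0)
$$
satisfy $|F_n|\le2$ on $\M$, so the sequence $F_n'(c)$ is bounded at each
interior point $c$ of $\M$. Here and below, $f_c^n$ is the $n$-th iterate.

\section{On averaging with two loops}

This section is devoted to a counting version of the Averaging Lemma of
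\cite{FG2}. We call the fixed point $2$ of $f_{-2}$ the \emph{exceptional}
orbit.

\begin{lemma}\label{averaging}
Let $\Orb_1,\dots,\Orb_m\in\Omega_{c_0}$ be non-exceptional, and let
$\nu=\sum\lambda_j\nu_{\Orb_j}$ be a convex combination. There is a disk $U$
centered at $c_0$ with the following property. For each $\varepsilon>0$ there
is $a\in\bbN$ such that, for every $k\ge1$, at least $2^k$ fixed points of
$f_{c_0}^{ak}$ continue holomorphically over $U$ as distinct repelling
periodic points, whose orbits $\Orb$ satisfy $|\nu_\Orb-\nu|<\varepsilon$
on $U$.
\end{lemma}

Since $k$ is arbitrary, these orbits have unbounded periods. One preliminary
statement is needed for the proof.

\begin{proposition}\label{preimages}
Let $\Orb\in\Omega_c$ be non-exceptional and let $p\in\Orb$. The points
$q\notin\Orb$ such that $f_c^l(q)=p$ and $(f_c^l)'(q)\ne0$ for some $l$ are
dense in $J_c$.
\end{proposition}

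\begin{proof}
The point $-c$ is fixed only for $c=0$ and $c=-2$, so $\Orb$ contains a point
$z\ne-c$. Then $-z$ is not periodic and has two nonzero preimages $\pm w$. The
forward orbit of $0$ cannot contain both, since it would then visit $-z$
twice. Say it misses $w$. Then every iterated preimage of $w$ reaches $p$
without passing through $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{averaging}]
Let $n$ be a common multiple of the periods and choose $p_j\in\Orb_j$, with
indices taken modulo $m$. Let $g_j$ be the branch of $f_{c_0}^{-n}$ fixing
$p_j$, and let $D_j$ be a closed disk centered at $p_j$ on which $|g_j'|<1$.
By Proposition~\ref{preimages}, a branch $h_j$ of some $f_{c_0}^{-l_j}$ maps a
smaller concentric closed disk $D_j'$ into the interior of $D_{j+1}$, with
$h_j(p_j)\notin\Orb_j$.

For $c$ in a small closed disk $U_0$ centered at $c_0$, these branches and
inclusions persist, and $g_j$ is a uniform contraction of $D_j$ into its
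interior, with fixed point in the interior of $D_j'$. Hence, for all large
$N_1,\dots,N_m$, the maps
$$
H:=h_m\circ g_m^{N_m}\circ\dots\circ h_1\circ g_1^{N_1},\qquad
A_1:=g_1\circ H,\qquad A_2:=H\circ g_1
$$
send $D_1$ into its interior. Both $A_1$ and $A_2$ are branches of the same
$f_c^{-a}$.

At $c_0$ we have $H(p_1)\ne p_1$, because the forward orbit of $H(p_1)$
contains $h_1(p_1)\notin\Orb_1$. So $A_1(p_1)\ne H(p_1)=A_2(p_1)$. Different
branches of $f_c^{-a}$ on a disk have disjoint images, so the $2^k$ words of
length $k$ in $A_1,A_2$ have disjoint images too. Each word has an attracting
fixed point in $D_1$, holomorphic in $c$. These are repelling fixed points of
$f_c^{ak}$. They are distinct at $c_0$ and, being simple roots of
$f_c^{ak}(z)-z$, remain distinct on $U_0$.

Put $\chi_\Orb:=|\Orb|^{-1}\log|\rho_\Orb|$. This function is harmonic, and
$\nu_\Orb=2\,\partial\chi_\Orb/\partial c$. Let all $N_j\to\infty$ with
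$N_j/(N_1+\dots+N_m)\to\lambda_j$. The iterates of $g_j$ converge uniformly to
its fixed point and $\log|h_j'|$ is bounded, so the chain rule gives
$$
-\tfrac1a\log|A_1'(z)|,\ \ -\tfrac1a\log|A_2'(z)|\ \longrightarrow\
\sum\lambda_j\chi_{\Orb_j}(c)
$$
uniformly in $(c,z)\in U_0\times D_1$. If $\Orb$ is the orbit given by a word
of length $k$, then $\chi_\Orb(c)$ is an average of $k$ values of the two
functions on the left. So $\chi_\Orb$ has the same limit, uniformly in $c$,
$k$ and the word. Differentiating these harmonic functions proves the lemma on
the concentric disk $U$ of half the radius.
\end{proof}

\section{The sets $\Y_c$}

We begin with two computations. Put $s=\sqrt{1-4c}$ with $\Re s\ge0$. The
fixed points of $f_c$ have multipliers $1\pm s$, and the orbit of period two
has multiplier $4(c+1)=5-s^2$. The corresponding functions \eqref{nu_eq} are
\begin{equation}\label{low_eq}
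\nu_\pm=\frac{\mp2}{s(1\pm s)},\qquad
\nu_*=\frac1{2(c+1)}=\frac2{5-s^2}.
\end{equation}

\begin{proposition}\label{large}
If $|c|\ge6$, then every periodic point of $f_c$ satisfies $|z|^2\ge|c|/2$,
and every periodic orbit satisfies $\Re(c\,\nu_\Orb(c))\ge1/12$.
\end{proposition}

\begin{proof}
If $|z|>|c|/2$, then $|f_c(z)|>3|z|-2|z|=|z|$. So the points $z_j$ of a
periodic orbit satisfy $|z_j|\le|c|/2$, and $|z_j|^2=|z_{j+1}-c|\ge|c|/2\ge3$.
Applying $z_{j+1}'=2z_jz_j'+1$ at an index where $|z_j'|$ is largest shows
that all $|z_j'|\le1/2$. Now
$$
2c\,\frac{z_j'}{z_j}=\frac{1-z_{j+1}'}{1-z_{j+1}/c}.
$$
The numerator and the denominator are within $1/2$ of $1$. So the quotient has
modulus at least $1/3$ and argument in $[-\pi/3,\pi/3]$, and its real part is
at least $1/6$. It remains to average over $j$.
\end{proof}

\subsection{A sufficient condition for $c\in\X$}
The roots of $f_c^n(z)-z$ are simple at $c=0$, hence for all but finitely many
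$c$. Along any path avoiding these parameters, the orbits of period dividing
$n$ continue analytically and remain distinct.

\begin{lemma}\label{criterion}
If $c_0\ne-2$ and $0$ lies in the convex hull of
$\{\nu_\Orb(c_0)\mid\Orb\in\Omega_{c_0}\}$, then $c_0\in\X$.
\end{lemma}

\begin{proof}
Some convex combination $\nu=\sum\lambda_j\nu_{\Orb_j}$ vanishes at $c_0$. It
does not vanish identically, since continuing the orbits to $|c|\ge6$ gives
$\Re(c\nu)\ge1/12$. By Lemma~\ref{averaging}, near $c_0$ it is a uniform limit
of functions $\nu_\Orb$ with $|\Orb|\to\infty$. By Hurwitz's theorem, these
have zeros tending to $c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{B_sec}
By Lemma~\ref{averaging}, the closure of the set of values $\nu_\Orb(c)$ over
the non-exceptional repelling orbits is convex. The exceptional orbit
contributes $\nu_+(-2)=-1/6$. This proves (i).

The set $\bbC\setminus\M$ is covered by simply connected domains
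$V\subset\bbC\setminus\M$ containing the point $6$. Over such a domain all
orbits are repelling and move holomorphically. We have
$0<\chi_\Orb(c)\le\log\max(4,2|c|)$, so the functions $\nu_\Orb$ are locally
uniformly bounded on $V$. Their closure $\F_V$ in the topology of locally
uniform convergence is therefore compact, and
$$
\Y_c=\{\nu(c)\mid\nu\in\F_V\},\qquad c\in V.
$$
In particular, $\Y_c$ is bounded. By Proposition~\ref{large},
\begin{equation}\label{six_eq}
\Re\nu(6)>0\qquad\text{for all }\nu\in\F_V.
\end{equation}

If $c\in\X\cap V$, then $c$ is a limit of zeros of functions $\nu_\Orb$, and by
compactness some $\nu\in\F_V$ vanishes at $c$. Conversely, let $\nu\in\F_V$
vanish at $c$. By \eqref{six_eq} and Hurwitz's theorem, $c$ is a limit of
zeros of functions $\nu_\Orb$. These zeros lie in $\X$ by
Lemma~\ref{criterion}, hence so does $c$. \qed

\section{Proof of Theorem~\ref{thmA}}

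\subsection{The set $\X$ is bounded}\label{bounded_sec}
By Proposition~\ref{large}, every $X_n$, and hence $\X$, lies in the disk
$|c|\le6$.

\subsection{The set $\X\setminus\M$}
The product of the roots of $f_c^n(z)-z$ is $F_n(c)$. If they are simple and
nonzero, then logarithmic differentiation and \eqref{nu_eq} give
\begin{equation}\label{vieta_eq}
\frac{F_n'(c)}{F_n(c)}=\sum_{f_c^n(z)=z}\nu_{\Orb(z)}(c),
\end{equation}
where $\Orb(z)$ is the orbit of $z$. Thus Lemma~\ref{criterion} implies:
\begin{equation}\label{hull_eq}
\text{if $c\notin\M$ and }\
0\in\operatorname{conv}\{F_n'(c)/F_n(c)\mid n\ge1\},\ \text{ then $c\in\X$.}
\end{equation}

\begin{lemma}\label{interior}
The set $\X\setminus\M$ has nonempty interior.
\end{lemma}

\begin{proof}
At $c=i$ we have $F_{2j}=i-1$ and $F_{2j+1}=-i$ for $j\ge1$. From
$F_{n+1}'=2F_nF_n'+1$ we get
$$
F_2'=1+2i,\qquad F_{2j+2}'=(4+4i)F_{2j}'+1-2i.
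$$
Since $1+2i$ is not the fixed point of this recursion,
$F_{2j}'(i)=b+b_1(4+4i)^j$ with $b_1\ne0$. This sequence is unbounded, so $i$
is not an interior point of $\M$. Its arguments accumulate on eight equally
spaced directions, so $0$ is interior to the convex hull of finitely many of
the numbers $F_{2j}'/F_{2j}$. The same then holds on an open neighborhood $U$
of $i$. By \eqref{hull_eq}, the nonempty open set $U\setminus\M$ lies in $\X$.
\end{proof}

\subsection{The set $\X\cap\M$}
Call a parameter $c\ne-2$ \emph{good} if $f_c$ has a repelling orbit with
non-real multiplier, and has two repelling orbits whose values $\nu_\Orb(c)$
are linearly independent over $\bbR$.

\begin{proposition}\label{nonreal}
Every non-real parameter is good.
\end{proposition}

\begin{proof}
Here $\Re s>0$ and $\Im s\neq0$, so the multiplier $1+s$ is repelling and
non-real. At least one of the other two orbits in \eqref{low_eq} is repelling.
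Both ratios
$$
\frac{\nu_+}{\nu_-}=1-\frac2{s+1},\qquad
\frac{\nu_+}{\nu_*}=1-\frac5s+\frac4{s+1}
$$
are non-real. For the second one, the imaginary part is
$(5|s|^{-2}-4|s+1|^{-2})\Im s$, and $|s|<|s+1|$.
\end{proof}

Let $S_n(c)$ be the sum of $\nu_{\Orb(z)}(c)$ over the \emph{repelling} fixed
points $z$ of $f_c^n$. By \eqref{vieta_eq}, $S_n=F_n'/F_n$ outside $\M$. The
next lemma is our main estimate.

\begin{lemma}\label{growth}
For each good parameter $c_0$ there are a neighborhood $U$ of $c_0$ and
constants $a\in\bbN$, $\eta>0$ such that
$$
|S_{ak}(c)|\ge\eta\,2^k\qquad\text{for all }c\in U\setminus\X,\ k\ge1.
$$
\end{lemma}

\begin{proof}
Choose $\Orb_1,\Orb_2\in\Omega_{c_0}$ with independent values at $c_0$. There
are $\eta>0$ and a neighborhood $U\not\ni-2$ of $c_0$ on which both orbits are
repelling and
$$
|\Re(u\nu_{\Orb_1})|+|\Re(u\nu_{\Orb_2})|\ge4\eta\qquad\text{whenever }|u|=1.
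$$
Shrinking $U$, apply Lemma~\ref{averaging} with
$\nu=(\nu_{\Orb_1}+\nu_{\Orb_2})/2$ and $\varepsilon=\eta$.

Let $c\in U\setminus\X$. By Lemma~\ref{criterion}, there is $u$ with $|u|=1$
and $\Re(u\nu_\Orb(c))\ge0$ for all $\Orb\in\Omega_c$. In particular,
$\Re(u\nu(c))\ge2\eta$. So all terms of $uS_{ak}(c)$ have non-negative real
part, and at least $2^k$ of them have real part at least $\eta$.
\end{proof}

\begin{lemma}\label{inside}
We have $\M\subset\X$.
\end{lemma}

\begin{proof}
Let $c$ be a non-real interior point of $\M$ at which all the polynomials
$f_c^n(z)-z$ have simple nonzero roots. The last condition excludes only
countably many parameters, so such points are dense in $\M$, and it suffices
to prove that $c\in\X$.

Suppose not. At most one orbit is non-repelling, so by \eqref{vieta_eq} the
sequence $F_n'(c)/F_n(c)-S_n(c)$ is bounded. Proposition~\ref{nonreal} and
Lemma~\ref{growth} give $F_{ak}'(c)/F_{ak}(c)\to\infty$. The numerators are
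bounded, so $F_{ak}(c)\to0$. But then $f_c^a(0)=\lim F_{ak+a}(c)=0$, which was
excluded.
\end{proof}

\subsection{The set $\X$ is connected}\label{conn_sec}

\begin{lemma}\label{connected}
The set $\X$ is connected.
\end{lemma}

\begin{proof}
Otherwise, since $\M$ is connected, $\X$ has a nonempty compact and relatively
open subset $E$ disjoint from $\M$. By Section~\ref{B_sec}, the set
$$
\{(c+1)y\mid c\in E,\ y\in\Y_c\}
$$
is compact and contains $0$. Let $x\le0$ be its smallest real point, and write
$x=(c_0+1)\nu(c_0)$ with $c_0\in E\cap V$ and $\nu\in\F_V$. By \eqref{six_eq},
the function $(c+1)\nu(c)$ is not constant on $V$. So it takes real values
smaller than $x$ at points $c_1$ arbitrarily close to $c_0$. At such a point,
$\nu(c_1)$ is a negative multiple of $\nu_*(c_1)$. By Theorem~\ref{thmB},
$0\in\Y_{c_1}$ and $c_1\in\X$. Hence $c_1\in E$ if it is close enough to
$c_0$, contrary to the choice of $x$.
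\end{proof}

\subsection{The set $\X$ is locally connected}\label{lc_sec}
A continuum $X\subset\bbC$ is \emph{weakly locally connected} at $x\in X$ if,
for every closed disk $B$ centered at $x$, the component of $x$ in $X\cap B$
is a neighborhood of $x$ in $X$. If this holds at all points, then $X$ is
locally connected, and therefore path connected \cite{Whyburn}. The points
outside $\M$ are easy to treat.

\begin{proposition}\label{lc_outside}
The set $\X$ is weakly locally connected at each $c_0\in\X\setminus\M$.
\end{proposition}

\begin{proof}
Let $c_n\in\X$ tend to $c_0\in V$. It suffices to show that, along a
subsequence, $c_n$ is joined to $c_0$ by a connected subset of $\X$ inside any
given disk around $c_0$. Choose $\nu_n\in\F_V$ with $\nu_n(c_n)=0$. We may
assume that $\nu_n\to\nu\in\F_V$. Let $B\subset V$ be a small closed disk
centered at $c_0$ in which $c_0$ is the only zero of $\nu$. For large $n$, the
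compact set
$$
Z:=\{(c,t)\in B\times[0,1]\mid(1-t)\nu_n(c)+t\nu(c)=0\}
$$
misses $\partial B\times[0,1]$. By Hurwitz's theorem, the projection
$Z\to[0,1]$ is open. Hence every nonempty open and closed subset of $Z$
projects onto $[0,1]$, and so contains $(c_0,1)$. Thus $Z$ is connected. Its
projection to $B$ contains $c_n$ and $c_0$, and lies in $\X$ by
Theorem~\ref{thmB}.
\end{proof}

Near $\M$ we will show that the arcs in the complement of $\X$ are small.
Recall the B\"ottcher coordinates \cite{DH}. Let
$\Phi\colon\bbC\setminus\M\to\bbC\setminus\overline\bbD$ be the standard
conformal isomorphism. The function $G:=\log|\Phi|$ extends continuously by
$0$ to $\M$. The inverse B\"ottcher map $\psi_c(\zeta)$ of $f_c$ is
holomorphic in $(c,\zeta)$ and nonzero for $\log|\zeta|>G(c)/2$. Writing
$\Lambda(w):=\Phi^{-1}(e^w)$ for $\Re w>0$, we have
\begin{equation}\label{bottcher_eq}
F_n(c)=\psi_c\big(\exp(2^{n-1}w)\big),\qquad c=\Lambda(w).
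\end{equation}
For $c\in\M$, every repelling periodic point is the limit, as $t\to0$, of a
ray $\psi_c(e^{t+i\theta})$ whose angle $\theta$ is periodic under doubling
modulo $2\pi$ \cite[Theorem~18.11]{Milnor}.

\begin{lemma}\label{arcs}
Every good parameter $c_0\in\M$ has a neighborhood $U$ such that the diameter
of an arc $\gamma\subset U\setminus\X$ tends to $0$ as $\max_\gamma G\to0$.
\end{lemma}

\begin{proof}
Take $U$, $a$, $\eta$ from Lemma~\ref{growth}. We may shrink $U$ and replace
$a$ by a multiple. Since $\M\subset\X$,
\begin{equation}\label{growth_eq}
|F_{ak}'/F_{ak}|\ge\eta\,2^k\qquad\text{on }U\setminus\X.
\end{equation}

\emph{Step 1: spiraling.} We use the rotation at a non-real multiplier, which
is familiar from Misiurewicz points \cite{Tan}. Let $p$ be a repelling point
of $f_{c_0}$ of period $q$, with multiplier $\rho\notin\bbR$. Choose $L$ so
that $0$ is interior to the convex hull of $1,\rho,\dots,\rho^L$. With
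$z=F_n(c)$, the chain rule gives
$$
\frac{F_{n+qj}'/F_{n+qj}}{F_n'/F_n}
=\frac{z}{f_c^{qj}(z)}
\left(\partial_zf_c^{qj}(z)+\frac{\partial_cf_c^{qj}(z)}{F_n'}\right),
\qquad 0\le j\le L.
$$
The right side tends to $\rho^j$ as $c\to c_0$, $z\to p$ and $F_n'\to\infty$.
By \eqref{hull_eq}, after shrinking $U$ there is $r>0$ such that no
$c\in U\setminus\X$ and $n\geq 1$ satisfy both
\begin{equation}\label{forbidden_eq}
|F_n(c)-p|<r\qquad\text{and}\qquad|F_n'(c)/F_n(c)|>1/r.
\end{equation}

\emph{Step 2: slits.} Let $\theta_0$ be the angle of a periodic ray landing at
$p$. We may assume that $2^a\theta_0\equiv\theta_0\pmod{2\pi}$. Choose a small
$\tau>0$, and then shrink $U$, so that for $c\in\overline U$,
$$
G(c)<2^{-a}\tau\qquad\text{and}\qquad
|\psi_c(e^{t+i\theta_0})-p|<r\quad\text{for }2^{-a}\tau\le t\le\tau.
$$
Put $m_k:=2^{ak-1}$ and $t_k:=\tau/m_k$. The \emph{slits of level $k$} are the
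horizontal segments
$$
\{t+i\theta\mid0<t\le t_k\},\qquad m_k\theta\equiv\theta_0\pmod{2\pi}.
$$
For large $k$, their images under $\Lambda$ miss $U\setminus\X$. Indeed, let
$c=\Lambda(t+i\theta)\in U\setminus\X$ come from such a slit, and choose
$l\ge k$ with $t_{l+1}\le t\le t_l$. Then $m_l\theta\equiv\theta_0$ and
$2^{-a}\tau\le m_lt\le\tau$. So \eqref{bottcher_eq} and \eqref{growth_eq} give
\eqref{forbidden_eq} with $n=al$, a contradiction.

\emph{Step 3: cells.} The slits of level $k$ cut the strip
$t_{k+1}\le\Re w\le t_k$ into rectangles, the \emph{cells of level $k$}.
Suppose that such a cell $Q$ contains a point $w$ with
$c=\Lambda(w)\in U\setminus\X$. The partial derivatives of
$\log\psi_c(e^\omega)$ are bounded for $c\in\overline U$ and
$2^{-a}\tau\le\Re\omega\le\tau$. Differentiating \eqref{bottcher_eq} in $c$
and using \eqref{growth_eq}, we get
$$
\eta\,2^k\le C_1\big(1+m_k/|\Lambda'(w)|\big).
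$$
Thus $|\Lambda'(w)|/m_k\le C_2\,2^{-k}$ for large $k$. The rectangle $m_kQ$ is
a vertical translate of a fixed compact rectangle in the right half-plane, and
$\omega\mapsto\Lambda(\omega/m_k)$ is univalent on horizontal half-strips of
height $2\pi m_k$. Koebe's distortion theorem now gives
$$
\diam\Lambda(Q)\le C\,2^{-k},
$$
with $C$ independent of $Q$ and $k$.

\emph{Step 4: summation.} Let $\gamma\subset U\setminus\X$ be an arc on which
$G\le t_k$, with $k$ large, and lift it by $\Lambda$. For $j\geq k$, a subarc
on which $G\le t_j$ stays between two adjacent slits of level $j$. So its
points with $G\ge t_{j+1}$ all lift to one cell of level $j$.

Let $G$ attain its maximum on $\gamma$ at $y$, and let $x\in\gamma$. Going
from $x$ to $y$, mark $x$, $y$, and the first point at which $G$ reaches each
value $t_j\in(G(x),G(y))$. Two consecutive marked points lift to a common
cell, and each level $j\ge k$ is used at most once. Hence
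$|x-y|\le\sum_{j\ge k}C\,2^{-j}=2C\,2^{-k}$.
\end{proof}

To apply the lemma, we need good parameters on the real line as well.

\begin{proposition}\label{real}
Good parameters are dense in $[-2,1/4]$.
\end{proposition}

\begin{proof}
Fix $c\in(-2,1/4)$, and let $\beta=(1+s)/2$ be the larger fixed point. Then
$y:=\sqrt{c+\beta}$ is positive and $f_c(iy)=-\beta$. For $n\ge2$, the
polynomial $P(z)=f_c^n(z)-z$ satisfies $P(iy)=\beta-iy$, and
$|P(iy/2)|\ge y/2$ because $f_c^n(iy/2)$ is real. If all its roots are real,
then they lie in $[-2,2]$, and
$$
\frac{|\beta-iy|}{y/2}\ge\frac{|P(iy)|}{|P(iy/2)|}
\ge\left(\frac{4+y^2}{4+y^2/4}\right)^{2^{n-1}}.
$$
This fails for large $n$. So $f_c$ has a non-real orbit $\Orb$ of odd period.
Conjugation cannot act on $\Orb$ as a cyclic shift of order two, so
$\overline\Orb\ne\Orb$. The two multipliers have equal modulus, hence both
orbits are repelling.

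We claim that $\nu_\Orb\not\equiv\nu_{\overline\Orb}$. Otherwise
$\rho_{\overline\Orb}/\rho_\Orb$ is a constant of modulus $1$. The product of
the finitely many analytic continuations of $\rho_\Orb$ is single-valued and
locally bounded, hence entire. It tends to $\infty$ with $c$ by
Proposition~\ref{large}, so it has a zero. Thus $\Orb$ can be continued to an
attracting orbit. Continuing $\overline\Orb$ along the same path gives a
second attracting orbit, which is impossible.

On the real line, $\nu_{\overline\Orb}=\overline{\nu_\Orb}$. So $\nu_\Orb$ is
not real on any interval near $c$, and neither is $\rho_\Orb$. Hence both are
non-real at some real parameters arbitrarily close to $c$. These are good,
because $\nu_+$ is real and nonzero there.
\end{proof}

The last ingredient is a version of the classical continuum of convergence
argument in plane topology. It relies on Zoretti's theorem
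\cite[Chapter~VI]{Whyburn}: a component of a compact plane set is enclosed by
a Jordan curve that misses the set and lies in any prescribed neighborhood of
the component.

\begin{proposition}\label{topology}
Let $N$ be the set of points at which a continuum $X\subset\bbC$ is not weakly
locally connected. If $N\ne\varnothing$, then some sequence of arcs in
$\bbC\setminus X$ converges in the Hausdorff metric to a continuum
$K\subset N$ that is not a point.
\end{proposition}

\begin{proof}
Let $x\in N$. There are a closed disk $B$ of radius $2r$ centered at $x$ and
points $x_n\to x$ whose components $T_n$ in $X\cap B$ differ from the
component $T$ of $x$. As $X$ is connected, all these components meet
$\partial B$. We may assume that $T_n$ converges to a continuum $T_\infty$. It
contains $x$, so $T_\infty\subset T$. Its points in the interior of $B$ belong
to $N$, since they are limits of points of $X\setminus T$.

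Join $T\cap\partial B$ to infinity by a ray $R$ outside $B$. Enclose $T_n$ by
a Jordan curve $\Gamma_n$ that lies within $1/n$ of $T_n$ and misses
$(X\cap B)\cup R$. Then $x$ is outside $\Gamma_n$, so $\Gamma_n$ meets the
segment $[x,x_n]$. It also encloses a point of $\partial B$. Hence, for large
$n$, it contains an arc in the disk $|z-x|\le r$ that joins $[x,x_n]$ to the
circle $|z-x|=r$. Any limit $K$ of these arcs has diameter at least $r$, and
lies in $T_\infty$ and in the interior of $B$.
\end{proof}

\begin{lemma}\label{lc}
The set $\X$ is locally connected, and hence path connected.
\end{lemma}

\begin{proof}
By Section~\ref{bounded_sec} and Lemma~\ref{connected}, $\X$ is a continuum.
If it is not locally connected, then Propositions~\ref{lc_outside}
and~\ref{topology} give arcs $\gamma_n\subset\bbC\setminus\X$ converging to a
continuum $K\subset\M$ that is not a point. In particular,
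$\max_{\gamma_n}G\to0$. Either $K$ has a non-real point or it is a real
segment. By Propositions~\ref{nonreal} and~\ref{real}, it contains a good
parameter $c_0$. Take $U$ from Lemma~\ref{arcs}. The arcs $\gamma_n$ come
arbitrarily close to $c_0$ and have diameters bounded away from $0$. So, for
large $n$, they have subarcs in $U$ with diameters bounded away from $0$. This
contradicts Lemma~\ref{arcs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Combine Section~\ref{bounded_sec} with Lemmas~\ref{interior}, \ref{inside}
and~\ref{lc}.
\end{proof}

\end{document}
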